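\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}
\title[Partial regularity for NSCH equations with moving contact lines]
{H\"older continuity and partial regularity for Navier--Stokes/Cahn--Hilliard equations with moving contact lines}
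\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords}: Navier--Stokes/Cahn--Hilliard equations; generalized Navier boundary condition; relaxation boundary condition; supercritical a priori estimate; partial regularity}
\thanks{{\it AMS Subject Classification}: 35B45, 35B65, 35Q35, 76D03, 76T06}

\begin{abstract}
We consider the two-dimensional phase field model of Qian--Wang--Sheng for moving contact lines, with no surface diffusion. The energy of this model is supercritical for the dynamics on the wall. We prove an a priori estimate above the energy level, valid for data of any size: the slip velocity generated by the uncompensated Young stress dissipates the $H^{2/3}$ norm of the phase field on the wall. It follows that, in a smooth bounded domain or in a channel, every finite energy datum has a global solution with the following properties. The phase field is H\"older continuous up to the wall, uniformly for times bounded away from zero. The energy equality holds. The solution is $C^\infty$ outside a closed set of times of zero $2/3$-dimensional Hausdorff measure. Whether this set is empty is left open.
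\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}
Let $\Omega$ be a bounded domain in $\mathbb R^2$ with smooth boundary, or the channel $\mathbb T\times(-1,1)$, and let $\Gamma=\partial\Omega$. We study the Navier--Stokes/Cahn--Hilliard (NSCH) system
\begin{equation}\label{NSCH}
\begin{cases}
\bu_t+\bu\cdot\nabla\bu+\nabla p=\operatorname{div}\mathbb S(\bu)+\mu\nabla\phi,\qquad \operatorname{div}\bu=0,&\text{in }\Omega,\\
\phi_t+\bu\cdot\nabla\phi=\Delta\mu,\qquad \mu=-\Delta\phi+f(\phi),&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\bu$ is the velocity, $p$ the pressure, $\phi$ the phase field and $\mu$ the chemical potential. Moreover $\mathbb S(\bu)=\nabla\bu+\nabla^\top\bu$ and $f(\phi)=\phi^3-\phi$.

Let $\bn$ be the outer unit normal, $x$ the arclength on $\Gamma$, $\boldsymbol\tau$ the corresponding unit tangent, and $u_\tau=\bu\cdot\boldsymbol\tau$. Write $\psi=\phi|_\Gamma$. On the wall we impose the generalized Navier boundary condition (GNBC) and the relaxation boundary condition of \cite{QWS03,QWS06}:
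\begin{equation}\label{BC}
\begin{cases}
\bu\cdot\bn=0,\qquad \partial_\bn\mu=0,&\text{on }\Gamma,\\
\beta u_\tau+(\mathbb S(\bu)\bn)\cdot\boldsymbol\tau=\cL\psi_x,&\text{on }\Gamma,\\
\psi_t+u_\tau\psi_x=-\cL,\qquad \cL=\partial_\bn\phi+\gamma'(\psi),&\text{on }\Gamma.
\end{cases}
\end{equation}
The slip coefficient $\beta$ is positive. The wall energy density $\gamma$ is smooth, and it is bounded together with all its derivatives. The usual choice is a multiple of $\sin(\pi\psi/2)$. The remaining physical constants are set to $1$. The initial condition is
\begin{equation}\label{IC}
(\bu,\phi)|_{t=0}=(\bu_0,\phi_0).
\end{equation}
The energy and its dissipation are
\begin{align*}
E&=\int_\Omega\Big(\tfrac12|\bu|^2+\tfrac12|\nabla\phi|^2+\tfrac14(\phi^2-1)^2\Big)+\int_\Gamma\gamma(\psi),\qquad
\cD=a(\bu,\bu)+\int_\Omega|\nabla\mu|^2+\int_\Gamma\cL^2,
\end{align*}
where $a(\bu,\bz)=\frac12\int_\Omega\mathbb S(\bu):\mathbb S(\bz)+\beta\int_\Gamma u_\tau z_\tau$. We ask how regular solutions with large data remain for all time.

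\subsection{Literature review}
With the classical conditions $\bu=0$ and $\partial_\bn\phi=\partial_\bn\mu=0$, system \eqref{NSCH} is globally well-posed in two dimensions; see \cite{A,GMT}. The no-slip condition is, however, not suited to a moving contact line \cite{DD}. Conditions \eqref{BC} were proposed by Qian--Wang--Sheng \cite{QWS03,QWS06} to remedy this.

Most of the global theory concerns a modified model, in which a surface diffusion $-\kappa\psi_{xx}$ with $\kappa>0$ is added to $\cL$. The energy then bounds $\psi$ in $H^1(\Gamma)$. Global weak solutions of that model were obtained by Gal--Grasselli--Miranville \cite{GGM} and Gal--Grasselli--Wu \cite{GGW}, and global strong solutions by Ding--Li--Yan \cite{DLY}. For related bulk--surface models see \cite{GK,KLW,St}.

Less is known for the original conditions \eqref{BC}. Chen--Wang--Xu \cite{CWX} proved global existence when there is no flow. The work closest to ours is that of Ding--Li--Lin--Yan \cite{DLLY}, who proved local existence and uniqueness of strong solutions to \eqref{NSCH}--\eqref{IC} in a channel. For the Allen--Cahn analogue in a channel, Li--Yan--Yin \cite{LYY} obtained local solutions, and global solutions near a pure phase. They point out that their large data bounds depend on the surface diffusion coefficient, so that these bounds do not pass to \eqref{BC}. We know of no earlier global estimate above the energy level for \eqref{NSCH}--\eqref{BC} with large data.

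Estimates on the set of singular times go back to Leray \cite{Le} and Scheffer \cite{Sch}. See \cite{Ag} for a recent general treatment, and \cite{CH} for partial regularity of the supercritical SQG equation. The Leray--Scheffer argument needs a norm which is integrable in time and which determines a time of existence. For \eqref{NSCH}--\eqref{BC}, the energy dissipation only controls a scaling critical norm of $\psi$, so a new estimate is needed. A H\"older bound produced by a nonlocal transport term was conjectured by Silvestre--Vicol \cite{SV} for a different one-dimensional equation.

\subsection{Main result}
We write $\|\cdot\|_s$ for the norm of $H^s=H^s(\Omega)$, $|\cdot|_s$ for the norm of $H^s(\Gamma)$, and $\|\cdot\|_*$ for the norm of $H^*=(H^1)'$. The $L^2$ products on $\Omega$ and $\Gamma$ are $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$. Let $V^0$ and $V^1$ be the spaces of divergence free fields in $L^2$ and in $H^1$ that are tangent to $\Gamma$. Let $A$ be the Stokes operator in $V^0$ defined by the form $a$ on $V^1$. We put $V^s=D(A^{s/2})$ and $V^{-s}=(V^s)'$ for $s\ge0$.

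A \emph{global weak solution} is a pair $(\bu,\phi)\in C([0,\infty);V^0\times H^1)$ which satisfies \eqref{IC} and has the following properties. First,
\[
(\bu,\mu,\psi,\cL)\in L^2\big(0,T;V^1\times H^1\times H^1(\Gamma)\times L^2(\Gamma)\big)\quad\text{for all }T>0.
\]
Second, the equations for $\mu$ and $\psi$ hold in distributions. Third, for all $\bz\in V^2$ and $\eta\in H^1$,
\begin{align*}
&\ddt(\bu,\bz)+a(\bu,\bz)+(\bu\cdot\nabla\bu,\bz)=(\mu\nabla\phi,\bz)+\langle\cL\psi_x,z_\tau\rangle,\\
&\ddt(\phi,\eta)+(\bu\cdot\nabla\phi,\eta)+(\nabla\mu,\nabla\eta)=0 .
\end{align*}

\begin{theorem}\label{TH}
For every $\bu_0\in V^0$ and $\phi_0\in H^1$, problem \eqref{NSCH}--\eqref{IC} has a global weak solution with the following properties.
\begin{itemize}
\item[(i)] For each $\delta>0$ there is a constant $C$, depending only on $\delta,\Omega,\beta,\gamma$ and $E(0)$, such that
\[
\|\phi(t)\|_{7/6}+\|\bu(t)\|_{1/6}+\int_t^{t+1}\big(\|\phi\|_{5/3}^2+\|\bu\|_{7/6}^2+\|\mu\|_1^3\big)\dd s\le C\qquad\text{for all }t\ge\delta .
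\]
In particular $\phi\in L^\infty(\delta,\infty;C^{1/6}(\overline\Omega))$.
\item[(ii)] The energy equality $E(t)+\int_0^t\cD\dd s=E(0)$ holds for all $t\geq0$.
\item[(iii)] There is a relatively closed set $\Sigma\subset(0,\infty)$, of zero $2/3$-dimensional Hausdorff measure, such that the solution is $C^\infty$ on $\overline\Omega\times((0,\infty)\setminus\Sigma)$.
\item[(iv)] Suppose that $\bu_0\in H^2\cap V^1$ and $\phi_0\in H^3$. Then {\rm(i)} holds with $\delta=0$, with $C$ depending also on these norms, and $\Sigma$ stays away from $0$. Moreover, the solution coincides on $[0,T]$ with any solution $(\bar\bu,\bar\phi)$ that has the same data and satisfies
\begin{gather*}
\bar\bu\in L^\infty(0,T;H^2),\quad\bar\bu_t\in L^\infty(0,T;L^2),\\
\bar\phi\in L^\infty(0,T;H^3),\quad\bar\phi_t\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2).
\end{gather*}
\end{itemize}
\end{theorem}

\begin{remark}
No smallness and no boundary regularization is assumed. By {\rm(iv)}, the local solution of \cite{DLLY} extends to a global solution with properties {\rm(i)--(iii)}. In particular, the phase field never develops a jump on the wall, and no energy is lost at singular times.
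\end{remark}

\begin{remark}
Theorem \ref{TH} falls short of global regularity. The critical space for $\psi$ is $H^1(\Gamma)$. The energy gives $H^{1/2}(\Gamma)$ and we reach $H^{2/3}(\Gamma)$. We do not prove that $\Sigma$ is empty, nor that the continuation past a singular time is unique. We do not claim that the exponents are optimal.
\end{remark}

\begin{remark}
The gain comes from the coupling with the fluid and not from the relaxation. For regular data, the H\"older bound on a finite time interval is uniform as the relaxation coefficient tends to zero; see Remark \ref{R-uniform}.
\end{remark}

Section \ref{sec:2} explains the argument and collects the tools. Section \ref{sec:3} contains the a priori estimates. In Section \ref{sec:4} we construct the solution and prove a smoothness criterion. Theorem \ref{TH} is proved in Section \ref{sec:5}.

\section{Key ideas of proof and some preliminaries}\label{sec:2}

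\subsection{Key ideas of proof}
The discussion in this subsection is formal. Let $\Lambda=|\partial_x|$ on each component of $\Gamma$. At short wavelengths $\phi$ is nearly harmonic, so that $\cL\approx\Lambda\psi$. Also $\bu$ is nearly a Stokes flow, whose tangential stress is $2\Lambda u_\tau$. Hence \eqref{BC} behaves like
\begin{equation}\label{model}
\psi_t+U\psi_x+\Lambda\psi=0,\qquad 2\Lambda U=\psi_x\Lambda\psi .
\end{equation}
This equation is invariant under $\psi\mapsto\lambda^{-1/2}\psi(\lambda x,\lambda t)$. The critical spaces are therefore $H^1(\Gamma)$ and $C^{1/2}(\Gamma)$. Below them, the damping $\Lambda\psi$ is too weak to control the transport term.

The first observation is that the transport term is itself a damping. For the $H^{1/2}$ norm this is the energy law. We show in Lemma \ref{L-key} that it remains true for the $H^{2/3}$ norm:
\[
\langle U\psi_x,\Lambda^{4/3}\psi\rangle\ge c\,|U|_{2/3}^2 .
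\]
The proof starts from the classical fact, used for instance in \cite{CLM}, that $\psi_x\Lambda\psi$ is the imaginary part of the square of a holomorphic function. We write the quartic form as an integral of products of this function at two heights. One part is positive, by a convexity argument in the spirit of \cite{CC}. The other part has no sign, and we show that it is smaller.

The second observation is that inertia does not destroy this structure. We subtract from $\bu$ an explicit field with slip velocity $U$. The remainder solves a Stokes problem whose force is controlled by the energy dissipation, up to a logarithm of Brezis--Gallouet type \cite{BG}.

To keep these computations exact, we approximate the problem by truncating the Fourier series of $\psi$, and add no surface diffusion. The new estimate puts $|\psi|_{7/6}^2+\|\bu\|_{7/6}^2$ in $L^1$ in time. This quantity is subcritical: if it is at most $K$, the solution is smooth for a time $cK^{-3}$. The Leray--Scheffer argument then gives the exponent $2/3$.

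\subsection{Some preliminaries}
The notation $a\lesssim b$ means $a\le Cb$, with $C$ independent of the approximation parameter $N$ introduced below. Fourier series are taken on each component of $\Gamma$, and $P_+$ is the projection on strictly positive frequencies.

\begin{lemma}\label{L-prod}
The following inequalities hold on $\Gamma$.
\begin{itemize}
\item[(a)] $|bh|_r\lesssim|b|_{r_1}|h|_{r_2}$ if $r_1+r_2\ge0$, $r\le\min\{r_1,r_2\}$ and $r<r_1+r_2-\frac12$. The same holds if $r_1,r_2<\frac12$, $r_1+r_2>0$ and $r=r_1+r_2-\frac12$.
\item[(b)] $|bh|_r\lesssim(\|b\|_{L^\infty}+|b|_{1/2})|h|_r$ if $|r|<\frac12$.
\item[(c)] $\|b\|_{L^\infty}\lesssim(\log M)^{1/2}|b|_{1/2}+M^{-1/6}|b|_{2/3}$ for all $M\ge2$.
\item[(d)] If $b=P_+b$ and $h=P_+h$, then $|bh|_{r_1+r_2-1/2}\lesssim|b|_{r_1}|h|_{r_2}$ for all $r_1,r_2<\frac12$.
\item[(e)] For real $b$ and $\psi$,
\[
|\langle b\psi_x,\Lambda^{7/3}\psi\rangle|\le\tfrac14|\Lambda^{5/3}\psi|_0^2+C|b|_{5/6}^3|\Lambda^{7/6}\psi|_0^2 .
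\]
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
Parts (a) and (b) are the standard product laws; see \cite[Ch.~2]{BCD}. For (c), split the Fourier series at frequency $M$ and use the Cauchy--Schwarz inequality. Part (d) follows from the Cauchy--Schwarz inequality and $\sum_{0<l<k}l^{-2r_1}(k-l)^{-2r_2}\lesssim k^{1-2r_1-2r_2}$.

For (e), put $w=\psi_x$. The left side is $|\int bw\,\partial_x\Lambda^{1/3}w|$. We symmetrize in the frequencies $k,l$ of the two factors $w$ and use
\[
\big|k|k|^{1/3}+l|l|^{1/3}\big|\lesssim|k+l|\,(|k|^{1/3}+|l|^{1/3}).
\]
Let $w^\sharp$ have the Fourier coefficients $|\hat w(k)|$. By (a) and interpolation, the left side is bounded by a multiple of
\[
|b|_{5/6}\,|w^\sharp\Lambda^{1/3}w^\sharp|_{1/6}\lesssim|b|_{5/6}|w|_{1/3}|w|_{2/3}\lesssim|b|_{5/6}|w|_{1/6}^{2/3}|w|_{2/3}^{4/3}.
\]
Young's inequality finishes the proof.
\end{proof}

\begin{lemma}[\cite{ADN,BdV,LM,T}]\label{L-ell}
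\leavevmode
\begin{itemize}
\item[(a)] The harmonic extension $\cH$ maps $H^s(\Gamma)$ to $H^{s+1/2}$ for $s\ge0$, and $H^{-1}(\Gamma)$ to $H^*$. The operator $\partial_\bn\cH-\Lambda$ is bounded on every $H^s(\Gamma)$.
\item[(b)] The form $a$ is coercive on $V^1$. If $\bv\in V^1$ satisfies $a(\bv,\bz)=(G,\bz)+\langle h,z_\tau\rangle$ for all $\bz\in V^1$, then $\|\bv\|_{s+2}\lesssim\|G\|_s+|h|_{s+1/2}$ for $s\ge0$. Consequently $V^s\hookrightarrow H^s$ for $0\le s\le2$.
\end{itemize}
\end{lemma}

\begin{lemma}[Maximal regularity, \cite{dS,PS}]\label{L-max}
Let $\mathcal A$ be a positive self-adjoint operator with bounded inverse in a Hilbert space $\mathcal X$. Let $J=(t_0,t_1)$, $1<q<\infty$ and $0\le\sigma<1-\frac1q<\sigma'\le1$. Then $L^q(J;D(\mathcal A))\cap W^{1,q}(J;\mathcal X)\subset C(\overline J;D(\mathcal A^\sigma))$. The solution of $y_t+\mathcal Ay=G$ satisfies
\[
\sup_J\|\mathcal A^\sigma y\|_{\mathcal X}+\|y_t\|_{L^q(J;\mathcal X)}+\|\mathcal Ay\|_{L^q(J;\mathcal X)}\le C\big(\|\mathcal A^{\sigma'}y(t_0)\|_{\mathcal X}+\|G\|_{L^q(J;\mathcal X)}\big),
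\]
with $C$ independent of $J$.
\end{lemma}

We apply Lemma \ref{L-max} to two operators. The first is $A$ in $\mathcal X=V^{-2/3}$, with domain $V^{4/3}$. Integration by parts in $a$ shows that $H^2\cap V^1\subset V^{4/3}$. For the second, let $\Delta_{\rm n}:H^1\to H^*$ be the weak Neumann Laplacian and set
\[
B\theta=(1-\Delta_{\rm n})(-\Delta\theta),\qquad D(B)=H^3\cap H^1_0 .
\]
Since $1-\Delta_{\rm n}$ is the Riesz map of $H^1$, we have $(B\theta,\theta')_{H^*}=(\nabla\theta,\nabla\theta')$ for $\theta'\in H^1_0$. Thus $B$ is the positive self-adjoint operator in $H^*$ defined by the Dirichlet form on $H^1_0$. By interpolation, $D(B^\sigma)=H^{4\sigma-1}\cap H^1_0$ for $\frac12\le\sigma\le1$.

The last tool is an approximate Stokes flow with prescribed slip velocity.

\begin{lemma}\label{L-lift}
There is a linear map $\cE:C^\infty(\Gamma)\to V^1\cap C^\infty(\overline\Omega)$ with $(\cE U)_\tau=U$ such that, for all $\bz\in V^1$,
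\begin{align}
|a(\cE U,\bz)-2\langle\Lambda U,z_\tau\rangle|&\lesssim|U|_{1/2}\|\bz\|_{2/3},\label{lift1}\\
|(\cE U,\bz)|&\lesssim|U|_{-4/3}\|\bz\|_{5/6},\label{lift2}\\
\|\cE U\|_{V^s}&\lesssim|U|_{s-1/2}\qquad\text{for }s=\tfrac16,\ \tfrac76.\label{lift3}
\end{align}
\end{lemma}

\begin{proof}[\bf Proof]
Use collar coordinates $(x,y)$, where $y$ is the distance to $\Gamma$. Let $\chi(y)$ be a cut-off supported in the collar and equal to $1$ near $y=0$. Put
\[
G=e^{-y\Lambda}U,\qquad\Psi=\chi yG,\qquad\cE U=\pm\nabla^\perp\Psi,
\]
with the sign chosen on each component so that $(\cE U)_\tau=U$. By Plancherel's theorem and interpolation,
\begin{equation}\label{pois}
\|\chi y^jG\|_s\lesssim|U|_{s-j-1/2}\qquad(s\ge0,\ j=0,1,2,\dots).
\end{equation}

For a flat wall and $\chi=1$ we have $\cE U=(\partial_y(yG),-\partial_x(yG))$. This field solves the stationary Stokes system with pressure $-2G_x$, and its tangential stress is $2\Lambda U$. In general, the metric coefficients differ from the flat ones by $O(y)$. Hence $-\operatorname{div}\mathbb S(\cE U)+\nabla(-2\chi G_x)$ is a sum of terms $y^j\partial^\alpha G$ with $|\alpha|\le j+1$ and bounded coefficients. Its $L^2$ norm is therefore $\lesssim|U|_{1/2}$. The tangential stress equals $2\Lambda U$ plus a smooth multiple of $U$. Integration by parts gives \eqref{lift1}.

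Since $\Psi=0$ on $\Gamma$, we have $|(\cE U,\bz)|=|(\Psi,\operatorname{curl}\bz)|\lesssim\|\Psi\|_{1/6}\|\bz\|_{5/6}$. Here we use that $H^{1/6}=H^{1/6}_0$. Then \eqref{pois} gives \eqref{lift2}.

By \eqref{pois}, $\cE$ maps $H^{-1/2}(\Gamma)$ to $V^0$ and $H^{1/2}(\Gamma)$ to $V^1$. Interpolation gives \eqref{lift3} for $s=\frac16$. Finally \eqref{lift1} gives $\|A\cE U\|_{V^{-5/6}}\lesssim|U|_{2/3}$, which is the case $s=\frac76$.
\end{proof}

\section{A priori estimates}\label{sec:3}

Throughout the paper we write
\[
\phi=\cH\psi+\theta\quad\text{with }\theta|_\Gamma=0,\qquad w=\psi_x,\qquad m=\Lambda\psi .
\]
Let $P_N$ be the projection on the frequencies $|k|\le N$ on $\Gamma$. Let $J_N$ be the projection on the first $N$ eigenfunctions of $A$. The $N$-approximate problem is
\begin{equation}\label{AP}
\begin{cases}
\bu_t+A\bu=G_u,\\
\phi_t+\bu\cdot\nabla\phi=\Delta_{\rm n}\mu,\qquad\mu=-\Delta\phi+f(\phi),\\
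\psi_t+P_N(u_\tau w)=-\cL,\qquad\cL=P_N(\partial_\bn\phi+\gamma'(\psi)),\qquad\psi=P_N\psi,\\
(\bu,\psi,\theta)|_{t=0}=(\bu_0,P_N\psi_0,\theta_0),
\end{cases}
\end{equation}
where $\phi_0=\cH\psi_0+\theta_0$ and
\[
G_u(\bz)=-(J_N\bu\cdot\nabla\bu,\bz)+(\mu\nabla\phi,\bz)+\langle\cL w,z_\tau\rangle .
\]
In Proposition \ref{P-approx} we construct a global solution of \eqref{AP} which satisfies the energy equality and is regular enough for the computations below. We take $N$ so large that its initial energy exceeds that of $(\bu_0,\phi_0)$ by at most $1$. Constants may depend on $\Omega,\beta,\gamma$ and on the energy of $(\bu_0,\phi_0)$.

We use two reformulations of \eqref{AP}:
\begin{gather}
\cL=m+g,\qquad g=P_N\big(\partial_\bn\theta+(\partial_\bn\cH-\Lambda)\psi+\gamma'(\psi)\big),\label{g}\\
\theta_t+B\theta=G_\theta:=-\cH\psi_t-\bu\cdot\nabla\phi+\Delta_{\rm n}f(\phi)-\Delta\theta .\label{theta}
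\end{gather}

\begin{proposition}\label{P-apriori}
For $0<\delta<1$ there are constants $C_\delta\ge1$ and $0<c_\delta\le1$, independent of $N$, with the following properties.
\begin{itemize}
\item[(a)] For all $t\ge\delta$,
\begin{align*}
&\|\bu(t)\|_{V^{1/6}}+|\psi(t)|_{2/3}+\|\theta(t)\|_{8/5}\\
&\qquad+\int_t^{t+1}\big(\|\bu\|_{V^{7/6}}^2+|\psi|_{7/6}^2+|\psi_t|_{-1}^3+\|\theta\|_3^3+\|\theta_t\|_*^3+\|\mu\|_1^3\big)\dd s\le C_\delta .
\end{align*}
\item[(b)] Let $t_0\ge\delta$ and $1+|\psi(t_0)|_{7/6}^2+\|\bu(t_0)\|_{V^{7/6}}^2\le K$. Then on $J=(t_0,t_0+c_\delta K^{-3})$,
\[
\sup_J|\psi|_{7/6}^2+\int_J|\psi|_{5/3}^2\dd t\le C_\delta K,\qquad\int_J\|\bu\|_{V^{4/3}}^3\dd t\le C_\delta .
\]
\end{itemize}
If $\bu_0\in V^1$ and $\phi_0\in H^2$, one may take $\delta=0$, with constants depending also on these norms.
\end{proposition}

The proposition follows from Lemmas \ref{L-energy}--\ref{L-prop}.

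\begin{lemma}\label{L-energy}
We have
\begin{gather}
\sup_{t\ge0}\big(\|\bu\|_0+\|\phi\|_1+|\psi|_{1/2}\big)+\int_0^\infty\cD\dd t\lesssim1,\label{en1}\\
|g|_s\lesssim1+\|\theta\|_{s+3/2}+|\psi|_s\qquad(0<s\le1),\label{en2}\\
\|\bu\|_1+\|\mu\|_1+\|\theta\|_{5/2}+|g|_{1/2}+|\psi|_1\lesssim(1+\cD)^{1/2}.\label{en3}
\end{gather}
\end{lemma}

\begin{proof}[\bf Proof]
The energy equality gives \eqref{en1}. The trace theorem and Lemma \ref{L-ell}(a) give \eqref{en2}.

Fix $\zeta\in C_c^\infty(\Omega)$ with $\int\zeta=1$. Then $(\mu,\zeta)=(\nabla\phi,\nabla\zeta)+(f(\phi),\zeta)$ is bounded, so $\|\mu\|_1\lesssim1+\|\nabla\mu\|_0$. By \eqref{en1}, $f(\phi)$ is bounded in $W^{1,3/2}(\Omega)\subset H^{1/2}$. Since $-\Delta\theta=\mu-f(\phi)$, we get $\|\theta\|_{5/2}\lesssim1+\|\nabla\mu\|_0$. The bound for $g$ follows from \eqref{en2}, and the bound for $\psi$ follows from $m=\cL-g$.
\end{proof}

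The next lemma is the core of the paper.

\begin{lemma}\label{L-key}
Let $\psi$ be a real trigonometric polynomial on $\Gamma$, and let $w=\psi_x$, $m=\Lambda\psi$. Then $mw$ has mean zero on each component. Define $U$, with mean zero on each component, by $2\Lambda U=mw$. There are constants $c,C>0$, depending only on $\Gamma$, such that
\begin{equation}\label{key}
\langle U,w\Lambda^{1/3}m\rangle\ge c\,|U|_{2/3}^2,\qquad|w\Lambda^{1/3}m|_{-2/3}\le C\,|U|_{2/3}.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
It suffices to treat one component. In this proof $\langle b,h\rangle=\int b\bar h\dd x$.

{\bf Step 1. Holomorphic form.}
Let $F=P_+w$. Then $w=F+\bar F$ and $m=-i(F-\bar F)$. Hence
\begin{equation}\label{hopf}
mw=-i(F^2-\bar F^2),\qquad P_+\Lambda U=-\tfrac i2F^2 .
\end{equation}
The real function $w\Lambda^{1/3}m$ has mean zero, because $\partial_x\Lambda^{4/3}$ is skew-adjoint. Its positive frequency part is $-iT$, where
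\[
T=F\Lambda^{1/3}F+P_+\big(\bar F\Lambda^{1/3}F-F\Lambda^{1/3}\bar F\big).
\]
Therefore $\langle U,w\Lambda^{1/3}m\rangle=\operatorname{Re}\langle\Lambda^{-1}T,F^2\rangle$.

For $Z=P_+Z$ put $Z(y)=e^{-y\Lambda}Z$, and note that $F^2(y)=F(y)^2$. Define
\[
n(y)=\int|F(y)|^4\dd x,\qquad I=\int_0^\infty y^{-1/3}n(y)\dd y .
\]
The function $n$ is nonincreasing. By Plancherel's theorem, $\int_0^\infty y^{-1/3}|Z(y)|_0^2\dd y$ is comparable to $|Z|_{-1/3}^2$. In particular $I$ is comparable to $|F^2|_{-1/3}^2$, and so to $|U|_{2/3}^2$.

{\bf Step 2. An integral representation.}
Let $c_0^{-1}=3\cdot2^{1/3}\int_0^\infty\rho^{-1/3}e^{-\rho}\dd\rho$. For $k>l>0$,
\begin{align*}
\frac{l^{1/3}}{k}&=c_0\int_0^\infty\!\!\int_0^\infty2^{4/3}h^{-4/3}e^{-2ky}(1-e^{-lh})\dd h\dd y,\\
\frac{k^{1/3}-l^{1/3}}{k-l}&=c_0\int_0^\infty\!\!\int_0^\infty(y+h/2)^{-4/3}e^{-2ky-lh}\dd h\dd y .
\end{align*}
The first identity follows by integrating by parts in $h$. For the second, substitute $2y=\rho s$ and $h=\rho(1-s)$. The right side becomes $\frac13\int_0^1(sk+(1-s)l)^{-2/3}\dd s$, which equals the left side.

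We apply the first identity to $F\Lambda^{1/3}F$, with frequencies $k-l$ and $l$. We apply the second to the rest of $T$, with frequency $k$ for $F$ and $-l$ for $\bar F$. For every trigonometric polynomial $Z=P_+Z$ this gives $\langle\Lambda^{-1}T,Z\rangle=c_0(T_1+T_2)$, where
\begin{align*}
T_1&=\int_0^\infty\!\!\int_0^\infty2^{4/3}h^{-4/3}\big\langle F(y)\big(F(y)-F(y+h)\big),Z(y)\big\rangle\dd h\dd y,\\
T_2&=\int_0^\infty\!\!\int_0^\infty(y+h/2)^{-4/3}\big\langle F(y)\overline{F(y+h)},Z(y)\big\rangle\dd h\dd y .
\end{align*}
Both integrals converge absolutely.

{\bf Step 3. The lower bound.}
Take $Z=F^2$. H\"older's inequality gives
\[
\operatorname{Re}\big\langle F(y)\big(F(y)-F(y+h)\big),F(y)^2\big\rangle\ge n(y)-n(y)^{3/4}n(y+h)^{1/4}.
\]
The bracket in $T_2$ equals $\langle|F(y)|^2,F(y)F(y+h)\rangle$. The second factor has only positive frequencies. The first factor is real, so $P_+$ keeps at most half of its squared $L^2$ norm. Hence
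\[
\big|\big\langle F(y)\overline{F(y+h)},F(y)^2\big\rangle\big|\le2^{-1/2}n(y)^{3/4}n(y+h)^{1/4}.
\]
Now put $h=\sigma y$. By H\"older's inequality and a change of variables,
\[
\int_0^\infty y^{-1/3}n(y)^{3/4}n\big((1+\sigma)y\big)^{1/4}\dd y\le(1+\sigma)^{-1/6}I .
\]
It follows that
\[
|T_2|\le2^{-1/2}I\int_0^\infty(1+\sigma/2)^{-4/3}(1+\sigma)^{-1/6}\dd\sigma\le2^{-1/2}I\int_0^\infty(1+\sigma/2)^{-3/2}\dd\sigma=2\cdot2^{1/2}I .
\]
In the same way, integrating by parts and then setting $s=\sigma/(1+\sigma)$,
\[
\operatorname{Re}T_1\ge2^{4/3}I\int_0^\infty\sigma^{-4/3}\big(1-(1+\sigma)^{-1/6}\big)\dd\sigma=2^{4/3}I\int_0^1s^{-1/3}\,\frac{\mathrm ds}{2\sqrt{1-s}} .
\]
The measure $\mathrm ds/(2\sqrt{1-s})$ is a probability measure with mean $2/3$. By Jensen's inequality, $\operatorname{Re}T_1\ge2^{4/3}(3/2)^{1/3}I=2\cdot3^{1/3}I$. Thus
\[
\langle U,w\Lambda^{1/3}m\rangle\ge2c_0\big(3^{1/3}-2^{1/2}\big)I .
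\]
The constant is positive because $3^2>2^3$. This proves the first inequality in \eqref{key}.

{\bf Step 4. The upper bound.}
Let $Z=P_+Z$ be arbitrary. Integration in $h$ gives
\[
c_0T_1=2\int_0^\infty\langle F(y)\Lambda^{1/3}F(y),Z(y)\rangle\dd y .
\]
The kernel of $\Lambda^{1/3}e^{-y\Lambda/2}$ has $L^1$ norm $\lesssim y^{-1/3}$. So $\|\Lambda^{1/3}F(y)\|_{L^4}\lesssim y^{-1/3}n(y/2)^{1/4}$. In $T_2$ we use $n(y+h)\le n(y)$ and integrate in $h$. Altogether
\[
|T_1|+|T_2|\lesssim\int_0^\infty y^{-1/3}n(y/2)^{1/2}|Z(y)|_0\dd y\lesssim I^{1/2}|Z|_{-1/3}.
\]
By duality $|T|_{-2/3}\lesssim I^{1/2}$, which is the second inequality in \eqref{key}.
\end{proof}

We now return to solutions of \eqref{AP}. From here on, $U(t)$ is defined from $\psi(t)$ as in Lemma \ref{L-key}.

\begin{lemma}\label{L-main}
Suppose that $\|\bu(t_0)\|_1+|\psi(t_0)|_1\le R$, and let $J=(t_0,t_0+T)$. Then
\[
\sup_J\big(\|\bu\|_{V^{1/6}}+|\psi|_{2/3}\big)+\int_J\big(\|\bu\|_{V^{7/6}}^2+|\psi|_{7/6}^2\big)\dd t\le C(R,T).
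\]
\end{lemma}

\begin{proof}[\bf Proof]
Set $\bv=\bu-\cE U$, so that $u_\tau=U+v_\tau$. For a constant $\kappa\ge1$ chosen below, put
\[
Y=e+|\Lambda^{2/3}\psi|_0^2+\kappa\|\bv\|_{V^{1/6}}^2 .
\]
By \eqref{hopf}, Lemma \ref{L-prod}(d) and \eqref{en1},
\begin{equation}\label{Ulow}
|U|_{-1/3}\lesssim|F^2|_{-4/3}\lesssim|F|_{-1/2}|F|_{-1/3}\lesssim|\psi|_{2/3}\lesssim Y^{1/2}.
\end{equation}
Hence $\|\bu\|_{V^{1/6}}\lesssim Y^{1/2}$ by \eqref{lift3}. Also, by \eqref{en2} and \eqref{en3},
\begin{equation}\label{gY}
|g|_{2/3}\lesssim(1+\cD)^{1/2}+Y^{1/2}.
\end{equation}
The implicit constants in Steps 1 and 2 do not depend on $\kappa$.

{\bf Step 1. Estimate for $\psi$.}
Test the wall equation with $\Lambda^{4/3}\psi=\Lambda^{1/3}m$, which lies in the range of $P_N$:
\[
\frac12\ddt|\Lambda^{2/3}\psi|_0^2+|\Lambda^{7/6}\psi|_0^2+\langle U,w\Lambda^{1/3}m\rangle=-\langle v_\tau,w\Lambda^{1/3}m\rangle-\langle g,\Lambda^{4/3}\psi\rangle .
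\]
By Lemma \ref{L-key}, the first term on the right is $\lesssim\|\bv\|_{V^{7/6}}|U|_{2/3}$. The second is $\lesssim|g|_{2/3}|\psi|_{2/3}$. Using the lower bound in \eqref{key} and \eqref{gY}, we find constants $c_1,C_1>0$ such that
\begin{equation}\label{psi-est}
\ddt|\Lambda^{2/3}\psi|_0^2+2|\Lambda^{7/6}\psi|_0^2+c_1|U|_{2/3}^2\le C_1\|\bv\|_{V^{7/6}}^2+C(1+\cD)Y .
\end{equation}

{\bf Step 2. Estimate for $\bv$.}
Since $\cL w=2\Lambda U+gw$, we have $\bv_t+A\bv=G_v$, where
\[
G_v(\bz)=-(J_N\bu\cdot\nabla\bu,\bz)+(\mu\nabla\phi,\bz)+\langle gw,z_\tau\rangle+\big[2\langle\Lambda U,z_\tau\rangle-a(\cE U,\bz)\big]-(\cE U_t,\bz).
\]
Testing with $A^{1/6}\bv$ gives
\[
\ddt\|\bv\|_{V^{1/6}}^2+\|\bv\|_{V^{7/6}}^2\le\|G_v\|_{V^{-5/6}}^2 .
\]
Let $\|\bz\|_{V^{5/6}}\le1$ and $0<\varepsilon<1$. We estimate the five terms of $G_v(\bz)$.

Because $H^{1/6}\subset L^{12/5}$ and $H^{5/6}\subset L^{12}$, the first two terms are
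\[
\lesssim\|\bu\|_{V^{1/6}}\|\bu\|_1+\|\mu\|_1\|\phi\|_1\lesssim(1+\cD)^{1/2}Y^{1/2}.
\]

For the third term, Lemma \ref{L-prod}(c) with $M=Y^3$, together with \eqref{en3} and \eqref{gY}, gives $\|g\|_{L^\infty}^2\lesssim(1+\cD)\log Y$. By Lemma \ref{L-prod}(b),
\[
|\langle gw,z_\tau\rangle|^2\lesssim|gw|_{-1/3}^2\lesssim(1+\cD)Y\log Y .
\]

By \eqref{lift1}, interpolation and \eqref{Ulow}, the square of the fourth term is
\[
\lesssim|U|_{1/2}^2\le\varepsilon|U|_{2/3}^2+C_\varepsilon Y .
\]

For the last term we use \eqref{lift2}, \eqref{hopf} and Lemma \ref{L-prod}(d):
\[
|(\cE U_t,\bz)|\lesssim|FF_t|_{-7/3}\lesssim|F|_{-5/12}|F_t|_{-17/12}\lesssim|w|_{-5/12}|\psi_t|_{-5/12}.
\]
The wall equation and Lemma \ref{L-prod}(b) give
\[
|\psi_t|_{-5/12}\lesssim\big(\|u_\tau\|_{L^\infty}+|u_\tau|_{1/2}\big)|w|_{-5/12}+|\cL|_0 .
\]
Moreover $|w|_{-5/12}^2\lesssim|w|_{-1/2}|w|_{-1/3}\lesssim Y^{1/2}$. Therefore $|(\cE U_t,\bz)|^2\lesssim(\|u_\tau\|_{L^\infty}^2+\cD)Y$. By Lemma \ref{L-prod}(c) with $M=(Y/\varepsilon)^3$,
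\[
\|u_\tau\|_{L^\infty}^2Y\lesssim\cD\,Y\log(Y/\varepsilon)+\varepsilon\big(|U|_{2/3}^2+\|\bv\|_{V^{7/6}}^2\big).
\]
Collecting the five bounds and renaming $\varepsilon$, we obtain for every $\varepsilon>0$
\begin{equation}\label{v-est}
\ddt\|\bv\|_{V^{1/6}}^2+\|\bv\|_{V^{7/6}}^2\le\varepsilon\big(|U|_{2/3}^2+\|\bv\|_{V^{7/6}}^2\big)+C_\varepsilon(1+\cD)Y\log Y .
\end{equation}

{\bf Step 3. Closure of the estimates.}
Take $\kappa=C_1+2$, and then $\varepsilon$ with $\kappa\varepsilon\le\min\{1,c_1/2\}$. Adding $\kappa$ times \eqref{v-est} to \eqref{psi-est} gives
\[
Y'+2|\Lambda^{7/6}\psi|_0^2+\frac{c_1}2|U|_{2/3}^2+\|\bv\|_{V^{7/6}}^2\le C(1+\cD)Y\log Y .
\]
By \eqref{Ulow} and \eqref{lift3}, $Y(t_0)\lesssim1+R^2$. Since $(\log\log Y)'\le C(1+\cD)$, estimate \eqref{en1} bounds $Y$ on $J$. Integration in time then bounds the other terms on the left. Finally $\|\bu\|_{V^{7/6}}\lesssim\|\bv\|_{V^{7/6}}+|U|_{2/3}$ by \eqref{lift3}.
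\end{proof}

\begin{lemma}\label{L-bulk}
In Lemma \ref{L-main}, assume in addition that $\|\theta(t_0)\|_2\le R$. Then
\[
\sup_J\|\theta\|_{8/5}+\int_J\big(|\psi_t|_{-1}^3+\|\theta\|_3^3+\|\theta_t\|_*^3+\|\mu\|_1^3+|g|_{1/2}^6\big)\dd t\le C(R,T).
\]
\end{lemma}

\begin{proof}[\bf Proof]
In this proof constants may depend on $R$ and $T$. Interpolation gives
\[
\|\bu\|_{5/6}^3\lesssim\|\bu\|_{1/6}\|\bu\|_{7/6}^2,\qquad\|\theta\|_2^3\lesssim\|\theta\|_1\|\theta\|_{5/2}^2 .
\]
So $\Xi=1+\|\bu\|_{5/6}+\|\theta\|_2$ is bounded in $L^3(J)$, by Lemmas \ref{L-energy} and \ref{L-main}. Lemma \ref{L-prod}(a) and \eqref{en2} give
\[
|\psi_t|_{-1}\lesssim|u_\tau|_{1/3}|w|_{-1/3}+|\psi|_0+|g|_{1/2}\lesssim\Xi .
\]
Also $\|\bu\cdot\nabla\phi\|_*\lesssim\|\bu\|_{5/6}\|\phi\|_1\lesssim\Xi$. The function $\cH\psi$ is bounded in $H^{7/6}\subset L^\infty$. Hence, by Agmon's inequality,
\[
\|f(\phi)\|_1\lesssim1+\|\theta\|_{L^\infty}^2\lesssim1+\|\theta\|_0\|\theta\|_2\lesssim\Xi .
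\]
Thus $\|G_\theta\|_*\lesssim\Xi$. Apply Lemma \ref{L-max} to \eqref{theta} with $q=3$, $\sigma=\frac{13}{20}$ and $\sigma'=\frac34$. This gives the bounds for $\theta$ and $\theta_t$. The bound for $\mu=-\Delta\theta+f(\phi)$ follows. Finally $|g|_{1/2}^6\lesssim1+\|\theta\|_2^6\lesssim1+\|\theta\|_3^3$.
\end{proof}

\begin{remark}\label{R-uniform}
Suppose that the relaxation condition reads $\psi_t+u_\tau\psi_x=-\hat\Gamma\cL$ with $0<\hat\Gamma\le1$, so that $\cD$ contains $\hat\Gamma|\cL|_0^2$. The last two proofs use neither the bound for $|\psi|_1$ in \eqref{en3} nor, for absorption, the term $|\Lambda^{7/6}\psi|_0^2$ in \eqref{psi-est}. They use $|\cL|_0$ only through $\hat\Gamma|\cL|_0\le\cD^{1/2}$. Hence all the bounds of Lemmas \ref{L-main} and \ref{L-bulk}, except the one for $\int_J|\psi|_{7/6}^2$, are independent of $\hat\Gamma$.
\end{remark}

\begin{lemma}\label{L-prop}
Suppose that the quantities in Lemmas \ref{L-main} and \ref{L-bulk} are bounded by $C_\delta$ on $(t_0,t_0+1)$. Then the conclusion of Proposition \ref{P-apriori}{\rm(b)} holds at $t_0$, with constants depending only on this bound.
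\end{lemma}

\begin{proof}[\bf Proof]
Let $Y_1=1+|\Lambda^{7/6}\psi|_0^2$. Testing the wall equation with $\Lambda^{7/3}\psi$ and using Lemma \ref{L-prod}(e), we get
\begin{equation}\label{Y1}
Y_1'+|\Lambda^{5/3}\psi|_0^2\lesssim\|\bu\|_{V^{4/3}}^3Y_1+|g|_{2/3}^2 .
\end{equation}
The last term has bounded integral, by \eqref{en2} and \eqref{en3}.

Next we estimate $G_u$ in $V^{-2/3}$. Since $H^{2/3}\subset L^6$,
\begin{equation}\label{conv}
\|J_N\bu\cdot\nabla\bu\|_{V^{-2/3}}\lesssim\|\bu\|_{V^{1/6}}\|\bu\|_{V^{7/6}}\lesssim\|\bu\|_{V^{4/3}}^{6/7},\qquad\|\mu\nabla\phi\|_{V^{-2/3}}\lesssim\|\mu\|_1 .
\end{equation}
By Lemma \ref{L-prod}(a),
\begin{equation}\label{young}
|\cL w|_{-1/6}\lesssim(|m|_{1/6}+|g|_{1/6})|w|_{1/6}\lesssim Y_1+|g|_{1/2}^2 .
\end{equation}
Also $\|e^{-sA}\bu(t_0)\|_{V^{4/3}}\lesssim s^{-1/12}K^{1/2}$. Apply Lemma \ref{L-max} with $q=3$ to $\bu-e^{-(t-t_0)A}\bu(t_0)$. For fixed $N$ the convective term lies in $L^3_tL^2$ (Proposition \ref{P-approx}), so $\int\|\bu\|_{V^{4/3}}^3$ is finite. We may therefore absorb the contribution of the convective term by Young's inequality. For $t\le t_0+1$ we obtain
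\begin{equation}\label{u3}
\int_{t_0}^t\|\bu\|_{V^{4/3}}^3\dd s\lesssim1+(t-t_0)^{3/4}K^{3/2}+\int_{t_0}^tY_1^3\dd s .
\end{equation}

Let $M\ge2$. As long as $Y_1\le MK$ and $t-t_0\le(MK)^{-3}$, the right side of \eqref{u3} is at most $3$. Gronwall's inequality in \eqref{Y1} then gives
\[
Y_1(t)+\int_{t_0}^t|\Lambda^{5/3}\psi|_0^2\dd s\le C_2K,
\]
with $C_2\ge1$ independent of $M$. Take $M=2C_2$. By continuity, these bounds hold up to the time $t_0+(MK)^{-3}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P-apriori}]
Let $t\ge\delta$. By \eqref{en1} there is $t'\in(t-\delta,t)$ with $\cD(t')\lesssim\delta^{-1}$. By \eqref{en3}, Lemmas \ref{L-main} and \ref{L-bulk} apply at $t'$, with $T=2$ and $R\lesssim\delta^{-1/2}$. This gives (a), and Lemma \ref{L-prop} gives (b). If $\bu_0\in V^1$ and $\phi_0\in H^2$, the two lemmas also apply at $t'=0$.
\end{proof}

\section{Construction and smoothness of solutions}\label{sec:4}

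\subsection{Solvability of the $N$-approximate problem}

\begin{proposition}\label{P-approx}
For each $N$, problem \eqref{AP} has a global solution such that, for every $T>0$,
\begin{gather*}
\bu\in L^2(0,T;V^1)\cap H^1(0,T;V^{-1}),\qquad\psi\in H^1(0,T;\operatorname{ran}P_N),\\
\theta\in L^2(0,T;H^3)\cap H^1(0,T;H^*),\qquad\mu\in L^2(0,T;H^1).
\end{gather*}
It satisfies the energy equality. If $\bu(t_0)\in V^1$, then $\bu$ belongs to $L^2V^{4/3}\cap H^1V^{-2/3}\subset L^3V^1$ on $(t_0,T)$.
\end{proposition}

\begin{proof}[\bf Proof]
Let $k\ge N$. Let $\mathcal S_k$ be the span of $\cH(\operatorname{ran}P_N)$ and of the first $k$ Dirichlet eigenfunctions of $-\Delta$. It contains the constants. We look for $\bu$ in the range of $J_k$, and for $\phi\in\mathcal S_k$ with mean independent of time. Define $\tilde\mu$ and $\cL$ by
\[
\Delta_{\rm n}\tilde\mu=\phi_t+\bu\cdot\nabla\phi,\qquad\int_\Omega\tilde\mu=0,\qquad\cL=-\psi_t-P_N(u_\tau w).
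\]
We require the projection by $J_k$ of the first equation in \eqref{AP}, with $\tilde\mu$ in place of $\mu$. We also require
\begin{equation}\label{gal}
(\tilde\mu,\zeta)+\langle\cL,\zeta\rangle=(\nabla\phi,\nabla\zeta)+(f(\phi),\zeta)+\langle\gamma'(\psi),\zeta\rangle
\end{equation}
for all $\zeta\in\mathcal S_k$ of mean zero. The initial values are the projections of $\bu_0$ and $\theta_0$, together with $P_N\psi_0$.

In \eqref{gal}, the derivative $\phi_t$ enters through the positive definite form $((-\Delta_{\rm n})^{-1}\phi_t,\zeta)+\langle\psi_t,\zeta\rangle$. So this is a system of ordinary differential equations with smooth coefficients. Taking $\zeta=\phi_t$ and testing the momentum equation with $\bu$ gives the energy equality. Hence the solution is global.

Uniformly in $k$, we obtain bounds for $\bu$ in $L^\infty V^0\cap L^2V^1$, for $\phi$ in $L^\infty H^1$, for $\tilde\mu$ in $L^2H^1$ and for $\cL$ in $L^2L^2(\Gamma)$. All norms on $\operatorname{ran}P_N$ are equivalent. So the equations bound $\bu_t$ in $L^2V^{-1}$, $\phi_t$ in $L^2H^*$ and $\psi_t$ in $L^2(\operatorname{ran}P_N)$. By the Aubin--Lions lemma, along a subsequence $\bu$ converges strongly in $L^2V^{2/3}$, $\phi$ in $C([0,T];L^6)$, and $\psi$ uniformly. Writing $(\tilde\mu\nabla\phi,\bz)=-(\phi\nabla\tilde\mu,\bz)$, we pass to the limit $k\to\infty$ in every term.

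In the limit, \eqref{gal} holds for all $\zeta\in H^1$ of mean zero with trace in $\operatorname{ran}P_N$. Add to $\tilde\mu$ a function of time so that \eqref{gal} also holds for $\zeta=1$, and call the result $\mu$. Taking $\zeta\in H^1_0$ gives $\mu=-\Delta\phi+f(\phi)$. Taking $\zeta\in\cH(\operatorname{ran}P_N)$ then gives the formula for $\cL$ in \eqref{AP}.

As in Lemma \ref{L-energy}, $\theta\in L^2H^{5/2}\cap L^\infty H^1$. Hence $\|\phi\|_{L^\infty}^2\lesssim\|\phi\|_2\in L^3(0,T)$, so that $f(\phi)\in L^2H^1$ and $\theta\in L^2H^3$. With this regularity, mollification in time shows that
\[
\ddt\Big(E-\frac12\|\bu\|_0^2\Big)=\phi_t(\mu)+\langle\psi_t,\cL\rangle,
\]
where $\phi_t(\mu)$ is the duality between $H^*$ and $H^1$. Inserting the equations, and testing the momentum equation with $\bu$, gives the energy equality. Finally $G_u\in L^2V^{-2/3}$ for fixed $N$. So the last assertion follows from Lemma \ref{L-max} and interpolation.
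\end{proof}

\subsection{Passage to the limit}
We now denote the solution of \eqref{AP} by $(\bu^N,\phi^N)$.

\begin{proposition}\label{P-limit}
A subsequence of $(\bu^N,\phi^N)$ converges to a global weak solution of \eqref{NSCH}--\eqref{IC}. The limit satisfies the bounds of Proposition \ref{P-apriori}{\rm(a)} and the energy equality.
\end{proposition}

\begin{proof}[\bf Proof]
{\bf Step 1. Compactness.}
By \eqref{hopf} and Lemma \ref{L-prod}(a),(d),
\[
|\cL^Nw^N|_{-3/2}\lesssim|w^N|_{-1/2}^2+|g^N|_{2/3}|w^N|_{-1/2}\lesssim(1+\cD^N)^{1/2}.
\]
With Lemma \ref{L-energy}, this shows that $(\bu^N_t,\phi^N_t)$ is bounded in $L^2(0,T;V^{-2}\times H^*)$. We combine this with Proposition \ref{P-apriori}(a) and the Aubin--Lions lemma. Along a subsequence, on every interval $[\delta,T]$ with $\delta>0$,
\begin{gather*}
\bu^N\to\bu\ \text{ in }CV^0\cap L^2V^1,\qquad\psi^N\to\psi\ \text{ in }CH^{3/5}(\Gamma)\cap L^2H^1(\Gamma),\\
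\theta^N\to\theta\ \text{ in }CH^{3/2}\cap L^2H^{5/2}.
\end{gather*}
Hence $\phi^N\to\phi$ in $CH^{11/10}$ and $f(\phi^N)\to f(\phi)$ in $CH^1$. Also $\cL^N\to\cL$ and $w^N\to w$ in $L^2L^2(\Gamma)$. These convergences allow us to pass to the limit in all the equations. The bounds of Lemma \ref{L-energy} and Proposition \ref{P-apriori}(a) pass to the limit by lower semicontinuity. The bound on the time derivatives shows that $(\bu,\phi)(t)\rightharpoonup(\bu_0,\phi_0)$ in $V^0\times H^1$ as $t\to0$.

{\bf Step 2. Energy equality.}
By Lemma \ref{L-prod}(a), $|u_\tau w|_{-1}\lesssim\|\bu\|_1|w|_{-1/2}$. So $\psi^N_t\to\psi_t$ in $L^2(\delta,T;H^{-1}(\Gamma))$, and therefore $G^N_\theta\to G_\theta$ in $L^2(\delta,T;H^*)$. Also $\theta^N(\delta)\to\theta(\delta)$ in $H^1_0=D(B^{1/2})$. Testing the equation for $\theta^N-\theta$ with $B(\theta^N-\theta)$ in $H^*$, we find that $\theta^N\to\theta$ in $L^2(\delta,T;H^3)$. Hence $\mu^N\to\mu$ in $L^2(\delta,T;H^1)$. Thus every term of the energy equality on $[\delta,t]$ converges, and
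\[
E(t)+\int_\delta^t\cD\dd s=E(\delta)=\lim_NE^N(\delta)\le\lim_NE^N(0)=E(0).
\]
Weak lower semicontinuity gives $\liminf_{\delta\to0}E(\delta)\ge E(0)$. So $E(\delta)\to E(0)$. This proves the energy equality from time $0$, and also strong continuity in $V^0\times H^1$ at $t=0$.
\end{proof}

\subsection{Analysis of the linearized problem}
From now on $P_N$ and $J_N$ are replaced by the identity in $g$, $G_u$ and $G_\theta$. Write $X=(\psi,\bu,\theta)$ and fix $q=24$. For a bounded interval $J$ define
\begin{align*}
\bF(J)&=\big(L^2H^{2/3}(\Gamma)\cap L^qH^{-1}(\Gamma)\big)\times L^qV^{-2/3}\times L^qH^*,\\
\bE(J)&=\big\{X\in L^2H^{5/3}(\Gamma)\times L^qV^{4/3}\times L^q(H^3\cap H^1_0):\ X_t\in\bF(J)\big\},\\
\mathcal Y&=H^{7/6}(\Gamma)\times V^{7/6}\times(H^{5/2}\cap H_0^1),\qquad\mathcal Z=H^{2/3}(\Gamma)\times V^{-2/3}\times H^* .
\end{align*}
By Lemma \ref{L-max} and the usual Hilbert space trace theorem, $\bE(J)\subset C(\overline J;\mathcal Y)$. Also $L^q(J;\mathcal Z)\subset\bF(J)$. Problem \eqref{NSCH}--\eqref{BC} takes the form
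\begin{equation}\label{abstract}
X_t+\mathcal AX+\mathcal T(X,X)=\mathcal N(X),
\end{equation}
where
\[
\mathcal AX=(\Lambda\psi,A\bu,B\theta),\qquad\mathcal T(X^1,X^2)=(u^1_\tau\psi^2_x,0,0),\qquad\mathcal N(X)=(-g,G_u,G_\theta).
\]
In $G_\theta$ we have replaced $\psi_t$ by $-u_\tau w-m-g$.

Since $H^{2/3}(\Gamma)$ is an algebra, $\mathcal T:\bE\times\bE\to\bF$ is bounded. The map $\mathcal N:\mathcal Y\to\mathcal Z$ is smooth, and its derivatives are bounded on bounded sets. Indeed, on $\mathcal Y$ we have $\phi\in H^{5/3}$, $\mu\in H^{1/2}$, $g,u_\tau\in H^{2/3}(\Gamma)$ and $w,m\in H^{1/6}(\Gamma)$. The map $\psi\mapsto\gamma'(\psi)$ is smooth on $H^{7/6}(\Gamma)$. All remaining terms are bounded multilinear expressions, estimated as in Lemmas \ref{L-bulk} and \ref{L-prop}.

\begin{lemma}\label{L-lin}
Let $X^1,X^2,\tilde X\in\bE(J)$, $S\in\bF(J)$, and let $\mathcal R(t):\mathcal Y\to\mathcal Z$ be uniformly bounded linear operators. Suppose that $\tilde X$ vanishes at the left endpoint $t_0$ of $J$ and satisfies
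\begin{equation}\label{lin}
\tilde X_t+\mathcal A\tilde X+\mathcal T(X^1,\tilde X)+\mathcal T(\tilde X,X^2)=\mathcal R\tilde X+S .
\end{equation}
Then $\|\tilde X\|_{\bE}\le C\|S\|_{\bF}$, where $C$ depends only on $J$ and on bounds for $X^1$, $X^2$ and $\mathcal R$. In particular, solutions of \eqref{abstract} in $\bE(J)$ are determined by their initial values.
\end{lemma}

\begin{proof}[\bf Proof]
Put $\rho(t)=\sup_{[t_0,t]}\|\tilde X\|_{\mathcal Y}$ and $b=1+\|\bu^1\|_{V^{4/3}}^3+|\psi^2|_{5/3}^2\in L^1(J)$. Test the first component of \eqref{lin} with $(1+\Lambda^{7/3})\tilde\psi$. By Lemma \ref{L-prod}(a),(e),
\[
|\tilde\psi(t)|_{7/6}^2+\int_{t_0}^t|\tilde\psi|_{5/3}^2\dd s\lesssim\int_{t_0}^tb\rho^2\dd s+\|S\|_{\bF}^2 .
\]
Lemma \ref{L-max}, applied to the other two components, gives
\[
\|\tilde\bu(t)\|_{V^{7/6}}^q+\|\tilde\theta(t)\|_{5/2}^q+\int_{t_0}^t\big(\|\tilde\bu\|_{V^{4/3}}^q+\|\tilde\theta\|_3^q\big)\dd s\lesssim\int_{t_0}^t\rho^q\dd s+\|S\|_{\bF}^q .
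\]
By H\"older's inequality, $\rho(t)^q\lesssim\int_{t_0}^tb\rho^q\dd s+\|S\|_{\bF}^q$. So $\rho\lesssim\|S\|_{\bF}$ by Gronwall's inequality. The two displays and \eqref{lin} now bound $\|\tilde X\|_{\bE}$.

The difference of two solutions $X^1,X^2$ of \eqref{abstract} satisfies \eqref{lin} with $S=0$ and $\mathcal R=\int_0^1D\mathcal N(sX^1+(1-s)X^2)\dd s$. This gives uniqueness.
\end{proof}

\subsection{A smoothness criterion}

\begin{proposition}\label{P-smooth}
Let a weak solution satisfy the bounds of Proposition \ref{P-apriori}{\rm(a)} on $J=(t_0,t_1)$. Suppose also that
\[
\psi\in L^\infty(J;H^{7/6}(\Gamma))\cap L^2(J;H^{5/3}(\Gamma)),\qquad\bu\in L^3(J;V^{4/3}).
\]
Then $X\in\bE(t',t_1)$ for every $t'\in[t_0,t_1)$ such that $\bu(t')\in V^{4/3}$ and $\theta(t')\in H^3$. Moreover, the solution is $C^\infty$ on $\overline\Omega\times J$.
\end{proposition}

\begin{proof}[\bf Proof]
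{\bf Step 1. The solution belongs to $\bE$.}
By \eqref{conv} and \eqref{young}, $\bu_t\in L^3V^{-2/3}$. So $\bu\in CV^{3/5}$ by Lemma \ref{L-max}. Hence $u_\tau$ and $w$ lie in $L^\infty L^2(\Gamma)$. So does $g$, because $\theta\in L^\infty H^{8/5}$. It follows that $\psi_t\in L^\infty H^{-1}(\Gamma)$. Since $\|\Delta\theta\|_*\lesssim\|\theta\|_{8/5}$, we get $G_\theta\in L^\infty H^*$. By Lemma \ref{L-max}, $\theta\in L^qH^3\cap W^{1,q}H^*$ on $(t',t_1)$. In particular $\mu\in L^qH^1$ and $g\in L^\infty H^{2/3}(\Gamma)$ there.

Now all terms of $G_u$ except the convective one lie in $L^qV^{-2/3}$. If $\bu\in L^rV^{4/3}$, then \eqref{conv} puts the convective term in $L^{7r/6}V^{-2/3}$. Starting from $r=3$, finitely many applications of Lemma \ref{L-max} give $\bu\in L^qV^{4/3}\cap W^{1,q}V^{-2/3}$. Then $u_\tau\in L^\infty H^{2/3}(\Gamma)$, so $\psi_t\in L^2H^{2/3}(\Gamma)$. Thus $X\in\bE(t',t_1)$. Almost every $t'$ is admissible, so $X\in\bE_{\rm loc}(J)$.

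{\bf Step 2. Smoothness in time.}
Let $\chi\in C_c^\infty(J)$, and let $D_h$ be the difference quotient in time. The function $\chi D_hX$ satisfies \eqref{lin} with $X^1=X(\cdot+h)$, $X^2=X$ and $S=\chi'D_hX$. This source is bounded in $\bF$ as $h\to0$, because $X_t\in\bF_{\rm loc}$. Lemma \ref{L-lin} gives $X_t\in\bE_{\rm loc}$.

Suppose that $X_i=\partial_t^iX\in\bE_{\rm loc}$ for $i\le j$, where $j\ge1$. Then $X_j$ satisfies \eqref{lin} with $X^1=X^2=X$ and $\mathcal R=D\mathcal N(X)$. The source $S_j$ is built from $\mathcal T$, the derivatives of $\mathcal N$, and $X_0,\dots,X_{j-1}$. So $\partial_tS_j\in\bF_{\rm loc}$. The function $\chi D_hX_j$ satisfies the same linear equation, with source
\[
\chi'D_hX_j+\chi\Big(D_hS_j+(D_h\mathcal R)X_j^h-\mathcal T(D_hX,X_j^h)-\mathcal T(X_j^h,D_hX)\Big),\qquad X_j^h=X_j(\cdot+h).
\]
This is bounded in $\bF$. Lemma \ref{L-lin} gives $X_{j+1}\in\bE_{\rm loc}$. By induction,
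\[
X\in C^\infty\big(J;H^{5/3}(\Gamma)\times V^{4/3}\times H^3\big).
\]

{\bf Step 3. Smoothness in space.}
In this step, membership in a Sobolev space means that the function is $C^\infty$ in time with values in that space. By Step 2, $\phi\in H^{13/6}$, $\cL w\in H^{2/3}(\Gamma)$, and $\mu\nabla\phi-\bu_t-\bu\cdot\nabla\bu\in H^{1/6}$. So $\bu\in H^{13/6}$ by Lemma \ref{L-ell}(b).

Assume that $\bu,\phi\in H^s$ for some $s\ge13/6$. The Neumann problem for $\mu$ gives $\mu\in H^{s+1}$. The Dirichlet problem for $\theta$ then gives $\theta\in H^{s+2}$. Hence
\[
h:=m+u_\tau w=-\psi_t-g\in H^{s-1/2}(\Gamma).
\]
Let $\mathsf H$ be the Hilbert transform, so that $m=\mathsf Hw$ and $\mathsf Hm=-w$. Applying $\mathsf H$ to the definition of $h$ yields
\[
(1+u_\tau^2)w=u_\tau h-\mathsf Hh+[\mathsf H,u_\tau]w .
\]
In the commutator, the frequency of $u_\tau$ is at least the output frequency in modulus. So $|[\mathsf H,u_\tau]w|_{s-1/2}\lesssim|u_\tau|_{s-1/2}|w|_{2/3}$. Therefore $w\in H^{s-1/2}(\Gamma)$, that is, $\phi\in H^{s+1}$. Then $\cL w\in H^{s-1/2}(\Gamma)$, and Lemma \ref{L-ell}(b) gives $\bu\in H^{s+1}$. Induction on $s$ finishes the proof.
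\end{proof}

\section{Proof of Theorem \ref{TH}}\label{sec:5}

\begin{proof}[\bf Proof of Theorem \ref{TH}]
Let $(\bu,\phi)$ be the solution given by Proposition \ref{P-limit}. That proposition gives (ii). It also gives (i), since $\phi=\cH\psi+\theta$ and $H^{7/6}\subset C^{1/6}(\overline\Omega)$.

{\bf Step 1. The set of singular times.}
Let $\Sigma$ be the set of $t>0$ that have no neighbourhood $J$ on which the solution is $C^\infty(\overline\Omega\times J)$. This set is relatively closed. Along the subsequence of Proposition \ref{P-limit}, define
\[
\mathcal K(t)=\liminf_{N\to\infty}\big(1+|\psi^N(t)|_{7/6}^2+\|\bu^N(t)\|_{V^{7/6}}^2\big).
\]
By Fatou's lemma and Proposition \ref{P-apriori}(a), $\mathcal K\in L^1(\delta,T)$ whenever $0<\delta<T$.

Suppose that $t\ge\delta$ and $\mathcal K(t)<K$. Then a further subsequence satisfies the bounds of Proposition \ref{P-apriori}(b) on $(t,t+c_\delta K^{-3})$. The limit satisfies them too, and it is smooth on this interval by Proposition \ref{P-smooth}. Consequently
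\begin{equation}\label{rate}
\mathcal K(t)\ge\Big(\frac{c_\delta}{t_*-t}\Big)^{1/3}\qquad\text{whenever }t_*\in\Sigma\text{ and }\delta\le t<t_* .
\end{equation}

Let $0<r<\delta$. Choose a maximal family of points $t_1,\dots,t_M$ in $\Sigma\cap[2\delta,T]$ whose mutual distances are at least $r$. The intervals $(t_i-r,t_i+r)$ cover $\Sigma\cap[2\delta,T]$. The intervals $(t_i-r,t_i)$ are disjoint; let $O_r$ be their union. By \eqref{rate},
\[
c_\delta^{1/3}Mr^{2/3}\le\int_{O_r}\mathcal K\dd t .
\]
In particular $|O_r|=Mr=O(r^{1/3})$. So the integral on the right tends to zero as $r\to0$, and $Mr^{2/3}\to0$. Thus $\Sigma\cap[2\delta,T]$ has zero $2/3$-dimensional Hausdorff measure. Since $\delta$ and $T$ are arbitrary, (iii) follows.

{\bf Step 2. Regular data.}
Let $\bu_0\in H^2\cap V^1\subset V^{4/3}$ and $\phi_0\in H^3$. Then Proposition \ref{P-apriori} holds with $\delta=0$; write $c_*$ for the corresponding constant $c_\delta$. This gives (i) with $\delta=0$. Also $\mathcal K(0)<\infty$, so the solution is smooth on some interval $(0,T_0)$, as in Step 1.

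Let $(\bar\bu,\bar\phi)$ be as in (iv). The corresponding triple $\bar X$ belongs to $\bE(0,T)$. Put
\[
K=2+\sup_{[0,T]}\big(|\bar\psi|_{7/6}^2+\|\bar\bu\|_{V^{7/6}}^2\big).
\]
Call $t\in[0,T)$ \emph{good} if $X=\bar X$ on $[0,t]$, $\mathcal K(t)<K$, $\bu(t)\in V^{4/3}$ and $\theta(t)\in H^3$. The time $0$ is good.

Let $t$ be good, and let $J=(t,\min\{t+c_*K^{-3},T\})$. By Propositions \ref{P-apriori}(b) and \ref{P-smooth}, $X\in\bE(J)$. So $X=\bar X$ on $J$ by Lemma \ref{L-lin}. Moreover, a subsequence of $(\psi^N,\bu^N)$ is bounded in $L^2(J;H^{5/3}(\Gamma)\times V^{4/3})$, and it converges in $L^2_{\rm loc}(J;H^1(\Gamma)\times V^1)$. By interpolation it converges in $L^2_{\rm loc}(J;H^{7/6}(\Gamma)\times V^{7/6})$. Hence $\mathcal K\le K-1$ almost everywhere on $J$, and almost every point of $J$ is good. We can therefore advance by at least $c_*K^{-3}/2$ at each step, and we reach $T$ after finitely many steps. This proves (iv).
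\end{proof}

\end{document}
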